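\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\newcommand{\bA}{\bar{A}}

\title{A Short Proof of Source-Channel Separation for Correlated Sources
Over Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lossless transmission of correlated sources over a multiple access channel
with receiver side information is considered. G\"und\"uz, Erkip, Goldsmith
and Poor proved that separate source and channel coding is optimal on every
such channel if the sources are independent given the side information. A
short, self-contained proof of their theorem is given. The source code and
the channel code are both obtained from one application of Markov's
inequality, and the converse from one chain of inequalities. No coding
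theorem is assumed and no typical sets are used. The same two steps yield
their other separation theorems for the multiple access channel and the
compound multiple access channel, in one case under a weaker hypothesis.
\end{abstract}

\section{Introduction}

On a point-to-point link, nothing is lost by compressing a source first and
protecting the resulting bits afterwards. On a multiple access channel (MAC)
this can fail, because correlated sources allow the transmitters to correlate
their inputs \cite{CES}. The main theorem of G\"und\"uz, Erkip, Goldsmith and
Poor \cite[Theorem 5.2]{GEGP} identifies a source structure for which it
never fails: the two sources are independent given the side information at
the receiver. That paper also treats independent sources and the compound
MAC, in which two receivers each want both sources.

Two kinds of separation occur in these results \cite{Tuncel,GEGP}. In
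\emph{informational separation}, a stand-alone source code is concatenated
with a stand-alone channel code. In \emph{operational separation}, the
decoder may be joint, but the channel codebook is generated without
reference to the sources, and achievability is decided by comparing a region
that depends on the sources with one that depends on the channel.

Our aim is to prove these theorems with as little machinery as possible. The
contributions are the following.
\begin{itemize}
\item We prove the main theorem in full, including the stand-alone codes and
the cardinality bound. Beyond elementary properties of entropy, we use only
Markov's inequality, the weak law of large numbers, Fano's inequality and
Carath\'eodory's theorem. One lemma takes the place of both the Slepian-Wolf
theorem and the MAC coding theorem.
\item The same lemma replaces the separate joint typicality analysis of the
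compound MAC, and the same chain of inequalities gives all five converses in
\cite[Theorems 5.2, 5.3, 6.3--6.5]{GEGP}. The result holds for any number of
receivers. In \cite[Theorem 6.3]{GEGP} the assumptions on the side
information turn out to be unnecessary.
\item We show by an example that the corresponding converse for the
interference channel, \cite[Theorem 7.1]{GEGP}, does not hold as stated.
\end{itemize}

Section \ref{s:prior} reviews earlier proofs and the origin of our tools.
Section \ref{s:prem} contains the notation and the lemma, and Section
\ref{s:model} the model. The main theorem is proved in Section \ref{s:mac}.
Sections \ref{s:cmac} and \ref{s:ic} concern the compound MAC and the
interference channel, and Section \ref{s:conc} concludes. The Appendix proves
a cardinality bound for the compound MAC.

\section{Prior Work}\label{s:prior}

The direct part in \cite{GEGP} invokes the Slepian-Wolf theorem \cite{SW} and
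the MAC coding theorem (see \cite{EGK}), each of which has its own proof. A
third argument, modeled on \cite{Tuncel}, handles the compound MAC with
random source codebooks, random channel codebooks and two typicality tests.
Converses are derived separately for each model and each type of constraint.
G\"uler, G\"und\"uz and Yener \cite{GGY} later obtained lossy separation
theorems under the same Markov condition, by way of conditional and Wyner-Ziv
rate-distortion functions.

Our lemma belongs to a known family of random coding bounds, and we claim no
novelty for its method. It is a relaxed multiuser form of the random-coding
union bound \cite{PPV}, whose joint source-channel version is in
\cite{Campo} and whose Slepian-Wolf version is in \cite{CEK}. The closest
argument is that of Yassaee, Aref and Gohari \cite{YAG}. They also average
the total likelihood of the wrong codewords, but use a stochastic decoder and
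Jensen's inequality, and then introduce a threshold to pass to the limit.
Rezazadeh \emph{et al.} \cite{Rez} study the same maximum a posteriori
decoder as we do, using types and Gallager functions. For correlated sources
on a MAC, \cite{YAG} and \cite{Rez} construct joint codes rather than
stand-alone ones. Recent one-shot treatments include \cite{EF} and
\cite{Wilde}; the latter obtains distributed compression from a decoding
bound for arbitrary priors, in a quantum setting.

In the converse, the idea of absorbing the side information into the
time-sharing variable is due to \cite{GEGP}. The random shift that joins the
two codes is the familiar dithering device. What we add is an arrangement of
these ideas in which each calculation is done once, and the entire proof of
the main theorem consists of Lemma \ref{l:one} and the proof of Theorem
\ref{t:main}.

\section{Preliminaries}\label{s:prem}

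\subsection{Notation}
All alphabets are finite and logarithms are binary. A pair such as
$(X_1,X_2)$ is written $X$. The letter $A$ ranges over the three nonempty
subsets of $\{1,2\}$, with complement $\bA$, and $X_A=(X_i)_{i\in A}$.
Conditioning on $X_\emptyset$ is void. For a pair of rates,
$R_A=\sum_{i\in A}R_i$. The $t$th letter of a block $X^n$ is $X(t)$. An
\emph{input distribution} is a law of the form
\begin{equation}\label{e:input}
p(q)\,p(x_1|q)\,p(x_2|q).
\end{equation}

\subsection{A Random Coding Bound}
Consider a message pair $U$ with receiver side information $Z$, having an
arbitrary joint law, and a single use of a channel $p(y|x)$. Draw $Q$ from
$p(q)$. Given $Q$, draw a codeword $F_i(u_i)$ from $p(x_i|Q)$ for each $i$
and each $u_i$, all independently. The transmitters send
$F(U)=(F_1(U_1),F_2(U_2))$. The receiver outputs a pair $u$ that maximizes
the \emph{score} $p(u|Z)\,p(Y|F(u))$.

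\begin{lem}\label{l:one}
Let $(Q,X,Y)$ be generated by (\ref{e:input}) and the channel, independently
of $(U,Z)$, and put
\begin{equation}\label{e:D}
D_A=\log\frac{1}{p(U_A|U_{\bA},Z)}-\log\frac{p(Y|X)}{p(Y|X_{\bA},Q)}.
\end{equation}
The error probability, averaged over the codebook, is at most
$\mathbb{E}\min\{1,\sum_A 2^{D_A}\}$, where the sum is over those $A$ with
$H(U_A|U_{\bA},Z)>0$. In particular, it vanishes along any sequence of
problems in which these $D_A$ tend to $-\infty$ in probability.
\end{lem}

\begin{IEEEproof}
The tuple $(U,Z,Q,F(U),Y)$ has the law in the statement. Condition on its
value $(u,z,q,x,y)$. The unsent codewords remain independent with laws
$p(x_i|q)$. Hence, if $u'$ differs from $u$ exactly in the coordinates $A$,
then $p(y|F(u'))$ has mean $p(y|x_{\bA},q)$. The weights $p(u'|z)$ of these
pairs add up to at most $p(u_{\bA}|z)$, and to zero if
$H(U_A|U_{\bA},Z)=0$.

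An error requires the total score of the wrong pairs to reach the score of
$u$. By Markov's inequality, this has conditional probability at most
\[
\sum_A\frac{p(u_{\bA}|z)\,p(y|x_{\bA},q)}{p(u|z)\,p(y|x)}=\sum_A 2^{D_A}.
\]
It also has probability at most $1$. Averaging gives the bound, and bounded
convergence gives the last claim.
\end{IEEEproof}

\section{System Model}\label{s:model}

The sources $S=(S_1,S_2)$ and the side information $W_1,\dots,W_K$ are
jointly independent and identically distributed (i.i.d.) over time.
Transmitter $i$ maps $S_i^m$ to an input block $X_i^n$. The channel
$p(y_1,\dots,y_K|x)$ is memoryless. Receiver $k$ estimates the pair $S^m$
from $(Y_k^n,W_k^m)$, and an error occurs if any estimate is wrong. The MAC
is the case $K=1$, and the compound MAC of \cite{GEGP} is the case $K=2$.

\begin{defn}
A source-channel rate $b>0$ is \emph{achievable} if there are codes with
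$n/m=b$ and arbitrarily small error probability.
\end{defn}

Thus $b$ is rational, and limits are taken over those $m$ for which $n=bm$ is
an integer. Given an input distribution, we write
\[
H_{A,k}=H(S_A|S_{\bA},W_k),\qquad I_{A,k}=I(X_A;Y_k|X_{\bA},Q).
\]
When $K=1$ we drop the index $k$, and list the three values as
$H_1,H_2,H_{12}$ and $I_1,I_2,I_{12}$. For i.i.d.\ blocks, the weak law of
large numbers gives the following limits in probability, at each receiver:
\begin{equation}\label{e:lln}
\frac1m\log\frac{1}{p(S_A^m|S_{\bA}^m,W^m)}\to H_A,\qquad
\frac1m\log\frac{p(Y^n|X^n)}{p(Y^n|X_{\bA}^n,Q^n)}\to bI_A.
\end{equation}

\section{Multiple Access Channel}\label{s:mac}

We begin with the main theorem, \cite[Theorem 5.2]{GEGP}.

\begin{thm}\label{t:main}
Let $S_1-W-S_2$ be a Markov chain. The rate $b$ is achievable by
concatenating stand-alone source and channel codes if
\begin{equation}\label{e:main}
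\begin{aligned}
H(S_1|W)&<b\,I(X_1;Y|X_2,Q),\\
H(S_2|W)&<b\,I(X_2;Y|X_1,Q),\\
H(S_1|W)+H(S_2|W)&<b\,I(X_1,X_2;Y|Q)
\end{aligned}
\end{equation}
for some input distribution. Conversely, if $b$ is achievable by any codes,
then (\ref{e:main}) holds with $\le$ for some input distribution with
$|\mathcal{Q}|\le4$, and concatenation achieves every rate $b'>b$. Thus
informational separation is optimal.
\end{thm}

\begin{IEEEproof}
By the Markov condition, the left sides of (\ref{e:main}) are $H_1$, $H_2$
and $H_{12}=H_1+H_2$. For the direct part we assume only that
\begin{equation}\label{e:weak}
H_A<bI_A\quad\text{whenever }H_A>0.
\end{equation}
Take $R_i=\theta H_i$ with $\theta>1$ close enough to $1$ that
\begin{equation}\label{e:rates}
H_A<R_A\ \text{ whenever }H_A>0,\qquad R_A<bI_A\ \text{ whenever }R_A>0.
\end{equation}
Let $M_i=\lceil2^{mR_i}\rceil$ and
$G=\mathbb{Z}_{M_1}\times\mathbb{Z}_{M_2}$.

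\emph{Source code:} Apply Lemma \ref{l:one} to $(U,Z)=(S^m,W^m)$ and the
noiseless channel on $G$, with uniform inputs. The second logarithm in
(\ref{e:D}) is $\sum_{i\in A}\log M_i$, so (\ref{e:lln}) gives
$D_A/m\to H_A-R_A$. By (\ref{e:rates}), there are maps
$S_i^m\mapsto J_i\in\mathbb{Z}_{M_i}$ such that $S^m$ is recovered from
$(J,W^m)$ with error probability $\epsilon_s\to0$.

\emph{Channel code:} Apply Lemma \ref{l:one} to $U$ uniform on $G$, with $Z$
constant, and to $n$ uses of the MAC with i.i.d.\ inputs. Now the first
logarithm in (\ref{e:D}) is $\sum_{i\in A}\log M_i$, so
$D_A/m\to R_A-bI_A$. By (\ref{e:rates}), there is a code that recovers $U$
from $Y^n$ with average error probability $\epsilon_c\to0$.

\emph{Concatenation:} Send $J+c$ with the channel code, where $c\in G$ is a
fixed shift that the receiver subtracts before source decoding. If $c$ is
chosen uniformly, then $J+c$ is uniform. So some $c$ gives total error
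probability at most $\epsilon_s+\epsilon_c$.

\emph{Converse:} Take a code with error probability at most
$\epsilon\le1/2$. Fano's inequality gives $H(S^m|Y^n,W^m)\le m\delta$, where
$\delta=h(\epsilon)+\epsilon\log|\mathcal{S}_1\times\mathcal{S}_2|$ and $h$
is the binary entropy function. For every $A$ and every function $V$ of
$W^m$,
\begin{equation}\label{e:chain}
\begin{aligned}
m(H_A-\delta)&\le I(S_A^m;Y^n|S_{\bA}^m,W^m)\\
&=H(Y^n|S_{\bA}^m,W^m)-\sum_{t=1}^nH(Y(t)|X(t))\\
&\le\sum_{t=1}^nI(X_A(t);Y(t)|X_{\bA}(t),V).
\end{aligned}
\end{equation}
The equality holds because the channel is memoryless. The last step holds
because $(X_{\bA}(t),V)$ is a function of $(S_{\bA}^m,W^m)$, and $Y(t)$
depends on $V$ only through $X(t)$.

Let $\mathcal{C}\subset\mathbb{R}^3$ be the convex hull of the vectors
$(I(X_A;Y|X_{\bA}))_A$ obtained from independent inputs. These vectors form a
compact set, so $\mathcal{C}$ is compact. Take $V=W^m$. Given each value of
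$V$, the inputs $X_1(t)$ and $X_2(t)$ are independent. Hence the last line of
(\ref{e:chain}) equals $nv_A$ for a single vector $v\in\mathcal{C}$, and
$H_A-\delta\le bv_A$ for all $A$. Letting $\epsilon\to0$, compactness gives
$v\in\mathcal{C}$ with $H_A\le bv_A$ for all $A$. By Carath\'eodory's
theorem, $v$ is a convex combination of at most four of the generating
vectors. That is, $v_A=I_A$ for an input distribution with
$|\mathcal{Q}|\le4$.

Finally, $H_A\le bI_A$ implies (\ref{e:weak}) at every rate $b'>b$, so the
direct part applies to $b'$.
\end{IEEEproof}

The source code above depends only on the sources and on $(R_1,R_2)$, and
the channel code only on the channel and on $(R_1,R_2)$. The last step of the
direct part joins any two such codes, however they were designed.

The freedom to choose $V$ in (\ref{e:chain}) also covers independent
sources. Taking $T$ constant below gives \cite[Theorem 5.3]{GEGP}.

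\begin{thm}\label{t:T}
Let $S_1-T-S_2$ be a Markov chain for some function $T$ of $W$. Then Theorem
\ref{t:main} holds with (\ref{e:main}) replaced by the conditions
$H_A<bI_A$ for all $A$.
\end{thm}

\begin{IEEEproof}
For the converse take $V=T^m$. For the direct part we only need rates
satisfying (\ref{e:rates}). By (\ref{e:weak}) there is a positive $b_0<b$
with $H_A\le b_0I_A$ for all $A$. Since the inputs are independent given $Q$,
\[
H_1+H_2\le H_{12}\le b_0I_{12}\le b_0(I_1+I_2).
\]
So the rectangle $[H_1,b_0I_1]\times[H_2,b_0I_2]$ contains a point $r$ with
$r_1+r_2=H_{12}$. Take $R=\theta r$ with $1<\theta<b/b_0$.
\end{IEEEproof}

\section{Compound MAC with Correlated Sources}\label{s:cmac}

With several receivers we apply Lemma \ref{l:one} directly to the sources and
the channel. For $K=2$ the result is \cite[Theorem 6.2]{GEGP}.

\begin{thm}\label{t:ach}
For arbitrarily correlated sources and side information, the rate $b$ is
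achievable if, for some input distribution,
\begin{equation}\label{e:cmac}
H_{A,k}<bI_{A,k}\quad\text{for all $A$ and $k$}.
\end{equation}
Inequalities with $H_{A,k}=0$ may be omitted.
\end{thm}

\begin{IEEEproof}
Apply Lemma \ref{l:one} at receiver $k$ to $(U,Z)=(S^m,W_k^m)$ and $n$ uses
of the channel with i.i.d.\ inputs, using the same random codebook for all
$k$. By (\ref{e:lln}), $D_A/m\to H_{A,k}-bI_{A,k}$. The sum of the $K$ error
probabilities therefore vanishes on average, and hence for some sequence of
codebooks.
\end{IEEEproof}

The codewords are drawn without reference to the source statistics, and the
two sides of (\ref{e:cmac}) depend on the sources alone and on the channel
alone. This is operational separation. We next give conditions under which it
is optimal.

\begin{thm}\label{t:conv}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $S_1-T-S_2$ is a Markov chain for some $T$ that is a function of
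each $W_k$.
\item[(ii)] $Y_k=(Y_{1,k},Y_{2,k})$, and the channel law factors as
$\prod_{i=1}^2p(y_{i,1},\dots,y_{i,K}|x_i)$.
\end{enumerate}
If $b$ is achievable, then (\ref{e:cmac}) holds with $\le$ for some input
distribution with $|\mathcal{Q}|\le2K$, and the codes of Theorem \ref{t:ach}
achieve every $b'>b$. In case (ii), $Q$ can be taken constant. If all $W_k$
equal $W$ and $S_1-W-S_2$ is a Markov chain, then stand-alone codes suffice,
both in Theorem \ref{t:ach} and here.
\end{thm}

\begin{IEEEproof}
In case (i), use (\ref{e:chain}) at each receiver with the same $V=T^m$. The
converse of Theorem \ref{t:main} then applies with
$\mathcal{C}\subset\mathbb{R}^{3K}$, and gives a finite $Q$. The Appendix
reduces its alphabet to $2K$ letters.

In case (ii), use (\ref{e:chain}) with $V$ constant. Every joint law of the
inputs satisfies
\[
I(X_A;Y_k|X_{\bA})\le\sum_{i\in A}I(X_i;Y_{i,k}),
\]
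with equality for independent inputs. Each term on the right is concave in
the law of $X_i$. So $H_{A,k}-\delta\le bI_{A,k}$ for the product of the
time-averaged marginals, with $Q$ constant. Let $\epsilon\to0$ along a
subsequence on which these marginals converge. In both cases Theorem
\ref{t:ach} then applies to every $b'>b$.

For the last claim, the rates $R_i=\theta H(S_i|W)$ satisfy (\ref{e:rates})
at all receivers at once. Repeat the direct part of Theorem \ref{t:main},
with $\epsilon_c$ the sum of the $K$ channel error probabilities.
\end{IEEEproof}

For $K=2$, case (i) with $T$ constant contains \cite[Theorem 6.3]{GEGP}. That
theorem assumes that $S_1$ is independent of $(S_2,W_1)$ and that $S_2$ is
independent of $(S_1,W_2)$, whereas we need only the independence of $S_1$
and $S_2$. Case (ii) is \cite[Theorem 6.4]{GEGP}, and case (i) with $T=W$,
together with the last claim, is \cite[Theorem 6.5]{GEGP}.

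\section{Interference Channel with Correlated Sources}\label{s:ic}

On an interference channel, receiver $k\in\{1,2\}$ wants only $S_k$. Suppose
that $(S_1,W_2)$ is independent of $(S_2,W_1)$, and that
\begin{equation}\label{e:strong}
bI(X_k;Y_k|X_j)\le bI(X_k;Y_j|X_j)+I(S_k;W_j),\qquad\{j,k\}=\{1,2\},
\end{equation}
for all independent inputs. It is asserted in \cite[Theorem 7.1]{GEGP} that
an achievable $b$ must then satisfy (\ref{e:cmac}) with $\le$. We cannot
extend our proof to this statement, because it is false.

Let $S_1,B,C$ be independent fair bits. Put $S_2=(B,C)$ and $W_1=B$, and let
$W_2$ be constant. The input $X_1$ is a bit, the input $X_2=(X',X'')$ is a
pair of bits, and
\[
Y_1=X_1\oplus X',\qquad Y_2=(X_1,X_2).
\]
At $b=1$, the conditions (\ref{e:strong}) read $H(X_1)\le H(X_1)$ and
$H(X_2)\le H(X')+1$, and both hold. Uncoded transmission has no errors, since
$S_1=Y_1\oplus W_1$ and $Y_2$ contains $S_2$. However,
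\[
H(S_1,S_2|W_1)=2>1\ge I(X_1,X_2;Y_1|Q).
\]
The proof in \cite{GEGP} equates $H(S_1^m|Y_1^n)$ with
$H(S_1^m|Y_1^n,W_1^m)$, and here these are $m$ and $0$. Side information that
is independent of the desired source can still cancel interference. The
theorems of Sections \ref{s:mac} and \ref{s:cmac} are not affected.

\section{Conclusions}\label{s:conc}

The separation theorems of \cite{GEGP} for the MAC and the compound MAC rest
on two short calculations. The first bounds the total score of the wrong
messages. With a noiseless channel it gives the source code, with uniform
messages it gives the channel code, and with neither restriction it gives the
joint code. The second is the chain (\ref{e:chain}), which matches the first
whenever the receivers share a variable that makes the sources independent,
or the transmitters do not interfere.

\appendix[Cardinality Bound for the Compound MAC]

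Carath\'eodory's theorem gives $|\mathcal{Q}|\le3K+1$, which for $K=2$ is
weaker than the bound $4$ stated in \cite{GEGP}. We show that $2K$ letters
suffice. For $K=1$ this is the familiar bound of two for the MAC
\cite{EGK}.

Suppose that (\ref{e:cmac}) holds with $\le$ for a finite $Q$, and let
$I_{A,k}(q)=I(X_A;Y_k|X_{\bA},Q=q)$. Minimize $\sum_q\lambda_q$ subject to
\begin{equation}\label{e:lp}
\lambda\ge0,\qquad\sum_q\lambda_qI_{A,k}(q)\ge H_{A,k}
\quad\text{for all $A$ and $k$}.
\end{equation}
The point $\lambda_q=bp(q)$ is feasible, so the minimum is at most $b$. It is
attained at a vertex $\lambda$, with support $\mathcal{Q}_0$. At a vertex,
the rows $I_{A,k}(\cdot)$ of the tight constraints, restricted to
$\mathcal{Q}_0$, have rank $|\mathcal{Q}_0|$. If all three constraints of
receiver $k$ are tight, then
\[
\sum_q\lambda_q\big[I_{1,k}(q)+I_{2,k}(q)-I_{12,k}(q)\big]
=H_{1,k}+H_{2,k}-H_{12,k}=-I(S_1;S_2|W_k)\le0.
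\]
Each bracket equals $I(X_1;X_2|Y_k,Q=q)\ge0$, so it vanishes on
$\mathcal{Q}_0$, and the three rows are linearly dependent there. Every
receiver thus contributes rank at most two, and $|\mathcal{Q}_0|\le2K$.

If $\lambda\ne0$, normalize it to obtain the new law of $Q$. Since
$\sum_q\lambda_q\le b$, (\ref{e:lp}) gives (\ref{e:cmac}) with $\le$. If
$\lambda=0$, all $H_{A,k}$ vanish and a constant $Q$ will do.

\end{document}
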